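# Estimation in linear and functional quantile regression without a lower bound on the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rates of convergence in quantile regression are normally derived by assuming that the conditional density of the response is bounded away from zero at the quantile of interest. We show that this assumption can be removed, by an estimator computable in polynomial time, when accuracy is measured by the conditional coverage error. The estimator is the mean of a log-concave quasi-posterior in which each observation is weighted by the inverse of the current uncertainty about its quantile. With $d$ regressors and quantile index $u$, its error is of order $\{u(1-u)d\log n/n\}^{1/2}$ under arbitrary heteroscedasticity and arbitrary serial dependence. Bounds on the regressors, the coefficients and the density enter only through the logarithm, and the rate is minimax for sequential prediction, logarithm included. With a function-valued covariate, a fully data-driven version attains the minimax rate known from the regular case, with no condition on the spacing of eigenvalues. In the same models, minimizing the check loss can give an error of order $n^{-1/4}$.

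## 1. Introduction

A fitted conditional $u$-quantile is commonly used as a prediction bound: the response should fall below it with probability $u$, whatever the value of the covariate. Since Koenker and Bassett (1978), such bounds have been obtained by minimizing the empirical check loss. The theory of that estimator rests on the curvature of the loss, which is the conditional density at the quantile. This density is therefore assumed to be bounded away from zero. The assumption is hard to check, and it fails under strong heteroscedasticity, which is a main reason for using quantile regression.

Kato (2012) developed this theory for a function-valued covariate. He showed that quantile regression on the leading principal scores estimates the conditional quantile function with squared error $n^{-(\alpha+2\beta-1)/(\alpha+2\beta)}$, and that this rate is optimal. Here $\alpha$ and $\beta$ describe the decay of the eigenvalues and of the slope coefficients. He assumed a lower bound on the density, separated eigenvalues, independent data and a cutoff chosen with knowledge of $(\alpha,\beta)$. He left dependent data aside and examined the choice of the cutoff by simulation.

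This paper asks what can be achieved from the linear quantile model itself. Without a lower bound on the density, the quantile need not be estimable in any metric on the response scale. The probability scale remains meaningful, and we use the *conditional coverage error*
$$
E\,\big|P\{Y\le \hat Q(X)\mid X,\text{data}\}-u\big| .
$$
Our findings are as follows.

1. A polynomial-time estimator satisfies an oracle inequality for this error. It requires no lower bound on the density, no condition on the design, and no stationarity or mixing.
2. With $d$ regressors, the estimator attains the minimax rate of sequential prediction. The bound is sharp simultaneously in $n$, $d$, $u$, the size of the coefficients and the upper bound on the density.
3. With a functional covariate, it attains Kato's rate without the density lower bound, without eigenvalue spacings and without knowledge of $(\alpha,\beta)$. With a fixed basis and known smoothness, the same rate holds under arbitrary dependence.
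4. A new estimator is needed. The Koenker–Bassett estimator can have error $n^{-1/4}$ with one bounded regressor and Gaussian errors. Its error need not vanish if the density is allowed to be as large as $\sqrt n$.

The theory for a growing number of regressors, as in He and Shao (2000) and Belloni et al. (2019), assumes a nondegenerate curvature. Knight (1998) derived limit laws under general behavior of the error distribution in fixed dimension. Steinwart and Christmann (2011) let the lower bound vary with the covariate, subject to an integrability condition that affects the rate. Weighted estimators [Newey and Powell (1990), Koenker and Zhao (1994)] require the conditional density to be estimated or modeled. For functional covariates, Sang, Shang and Du (2022) developed a reproducing kernel approach, and adaptive estimation in mean regression was studied by Cai and Yuan (2012) and Comte and Johannes (2012).

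Conformal methods need no model, but they control coverage only on average against a prescribed class of weight functions [Gibbs, Cherian and Candès (2025)]. For independent data, estimators related to regression depth [Rousseeuw and Hubert (1999), Gao (2020)] do attain our rate, as Remark 3.1 shows, but evaluating depth is NP-hard when the dimension is not fixed. Compton and Schramm (2026) studied efficient algorithms for heteroscedastic and adaptive linear regression under structural assumptions on the errors and the design. We know of no earlier polynomial-time method with the guarantees listed above.

Several of our tools are borrowed. The Kullback–Leibler potential is standard for exponential weights [Vovk (2001), Catoni (2004)], and Foster et al. (2018) combined it with log-concave sampling in logistic regression. Updating a density from noisy comparisons goes back to Horstein (1963); see Paes Leme, Podimata and Schneider (2022) for a multivariate version. Reweighting a convex loss appears in Chen et al. (2020), and inverse-uncertainty weights in He et al. (2022). The new step is Lemma 5.1. Once the check loss is divided by the posterior standard deviation, the expected decrease of the potential dominates the coverage error itself. The anti-concentration of the posterior takes over the role of the density lower bound.

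Some matters are not settled. For independent data in fixed dimension, our upper and lower bounds differ by a logarithmic factor. The bounds are in expectation for each quantile index, and the curves are fully observed. We do not estimate the slope function, which need not be identified here. Constants and running times have not been optimized.

Section 2 describes the model and the estimator. Section 3 states the rates and discusses their optimality, and Section 4 treats the empirical choice of the tuning parameters. Section 5 proves the oracle inequality. The remaining proofs are in the Appendix.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2[0,1]$, and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. The Kullback–Leibler divergence is $\mathrm{KL}(\nu,\Pi)=\int\log(d\nu/d\Pi)\,d\nu$. For $u\in(0,1)$, put
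$$
v=u(1-u),\qquad \rho_u(y)=\{u-1(y\le0)\}y .
$$
We fix $\varepsilon_0=2^{-11}$ and assume $n\ge3$. The positive constants $c$ and $C$ may change from line to line.

## 2. Methodology

### 2.1. The model and the loss

Let $(X_t,Y_t)\in\mathbb R^d\times\mathbb R$, $t=1,\dots,n$, be observed in order. Let $\mathcal G_t$ be increasing $\sigma$-fields such that $X_t$ is $\mathcal G_t$-measurable and $Y_t$ is $\mathcal G_{t+1}$-measurable. Denote by $F_t$ the conditional distribution function of $Y_t$ given $\mathcal G_t$. We assume throughout that $F_t$ is continuous, and we let $Q_t$ be a $\mathcal G_t$-measurable solution of $F_t(Q_t)=u$. The linear model at the index $u$ is
$$
Q_t=b_0'X_t,\qquad t=1,\dots,n. \tag{2.1}
$$
Nothing is assumed about other quantile indices.

A forecast $\hat Q_t$ may use the first $t-1$ observations, $X_t$, and random numbers independent of all the $\sigma$-fields above. Its risk is
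$$
\mathcal E_n=\frac1n\sum_{t=1}^nE\,|F_t(\hat Q_t)-u| .
$$
The conditional coverage error of an interval formed by two forecasts is at most the sum of their errors.

For i.i.d. data with conditional distribution function $F(\cdot\mid x)$, put
$$
\Delta(f)=\int|F(f(x)\mid x)-u|\,dP_X(x).
$$
If $\hat Q_t=\hat f_t(X_t)$, with $\hat f_t$ built from the first $t-1$ observations, then $\mathcal E_n=n^{-1}\sum_tE\Delta(\hat f_t)$. A uniformly chosen $\hat f_t$ is thus an ordinary estimator with risk $\mathcal E_n$.

**Example 2.1 (Unrestricted scale).** Let $Y=b_0'X+\sigma(X)e$, where $\sigma$ is any positive measurable function. Suppose that $e$ is independent of $X$, has $u$-quantile zero, and has a bounded density that is continuous and positive at zero. Then $\Delta(f)$ is of the same order as
$$
E\big[1\wedge\{|f(X)-b_0'X|/\sigma(X)\}\big].
$$
The error is measured in units of the local scale, although $\sigma$ need not be estimable.

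**Example 2.2 (Time series).** The vector $X_t$ may contain lagged responses, trends or integrated variables. Apart from (2.1), the law $F_t$ may change arbitrarily with the past.

### 2.2. Estimation strategy

Minimizing the check loss controls the excess risk
$$
D_t(z)=E[\rho_u(Y_t-z)-\rho_u(Y_t-Q_t)\mid\mathcal G_t]=\int_{Q_t}^z\{F_t(y)-u\}\,dy\ \ge 0. \tag{2.2}
$$
This is roughly a coverage error multiplied by a distance. A large coverage error can go unnoticed where the distance is small. We would like to divide by the distance, which is unknown. We divide by the spread of a quasi-posterior in its place.

Choose a nondegenerate centered Gaussian prior $\Pi$ on $\mathbb R^d$, a number $\varepsilon\in(0,\varepsilon_0]$, and positive $\mathcal G_t$-measurable resolutions $\tau_t$. For $t=1,\dots,n$, proceed as follows.

1. Draw $N=n^2$ independent vectors from
$$
\pi_t(db)\ \propto\ \exp\Big\{-\sum_{i<t}w_i\,\rho_u(Y_i-b'X_i)\Big\}\,\Pi(db). \tag{2.3}
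$$
Let $\hat b_t$ be their average, and forecast $\hat Q_t=\hat b_t'X_t$.
2. Let $\hat s_t$ be the empirical standard deviation of $b'X_t$ over these draws, and set
$$
w_t=\frac{\varepsilon}{2\hat s_t+\tau_t}. \tag{2.4}
$$

With constant weights, (2.3) is the asymmetric Laplace posterior of Yu and Moyeed (2001). The weights (2.4) involve no estimate of a density, and they are never revised.

### 2.3. Computation

Let $V$ be the covariance matrix of $\Pi$. In the coordinates $z=V^{-1/2}b$, the density of $\pi_t$ is proportional to $\exp\{-|z|^2/2-G(z)\}$. The function $G$ is explicit, convex and Lipschitz with constant at most
$$
\lambda=\sum_{i\le n}|V^{1/2}X_i|/\tau_i .
$$
The rounding and sampling algorithms of Lovász and Vempala (2006, 2007) draw from such a density, within total variation distance $\eta$, in a number of arithmetic operations polynomial in $d$, $1/\eta$ and $\log(2+\lambda)$, given evaluations of $G$. We take $\eta=n^{-4}$. The whole procedure then uses a number of operations polynomial in $n$, $d$ and $\log(2+\lambda)$. All bounds below include this sampling error.

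### 2.4. Function-valued covariates

Suppose that $X$ takes values in $L_2[0,1]$, the data are i.i.d., and
$$
Q(X)=a+\langle b,X-EX\rangle \tag{2.5}
$$
is a conditional $u$-quantile. We use three blocks of $n$ observations. From the first block we compute the empirical covariance operator $\hat\Sigma$. For $\theta\ge1/2$, let $\Pi_\theta$ be the law of $(Z_0,\hat\Sigma^\theta Z)$, where $Z_0$ is standard normal and $Z$ is an independent Gaussian white noise. This is a Gaussian prior for the intercept and the slope, on a space of dimension at most $n+1$.

On the second block we run the procedure with regressor $(1,X_t)$, prior $\Pi_\theta$ and $\tau_t=\varepsilon$. This produces affine functionals $\hat f_{t,\theta,\varepsilon}$, $t=1,\dots,n$. The third block is reserved for Section 4.

### 2.5. Monotonization

Estimates $\hat f_1,\dots,\hat f_J$ for indices $u_1<\dots<u_J$ may cross. Let $\hat f_1^*(x)\le\dots\le\hat f_J^*(x)$ be their sorted values, as in Chernozhukov, Fernández-Val and Galichon (2009). Sorting commutes with the nondecreasing map $F(\cdot\mid x)$, and it cannot increase the $\ell^1$ distance to an increasing sequence. Hence
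$$
\sum_{j}|F(\hat f_j^*(x)\mid x)-u_j|\le\sum_{j}|F(\hat f_j(x)\mid x)-u_j|. \tag{2.6}
$$

## 3. Rates of convergence

We begin with an inequality that does not assume (2.1). Define the conditional concentration function
$$
\omega_t(\tau)=\sup_y\{F_t(y+\tau)-F_t(y)\}.
$$

**Theorem 3.1.** *There is a universal constant $C$ such that the procedure of Section 2.2 satisfies, for every probability measure $\nu$ on $\mathbb R^d$ with a finite mean,*
$$
\mathcal E_n\le C\left\{\varepsilon v+\frac{\mathrm{KL}(\nu,\Pi)}{n\varepsilon}+\frac1n\sum_{t=1}^nE\left[\omega_t(\tau_t)+\frac1{\tau_t}\int D_t(b'X_t)\,\nu(db)\right]+\frac1n\right\}. \tag{3.1}
$$

The proof is in Section 5. We always have $D_t(z)\le|z-Q_t|$. If $F_t$ has a density bounded above by $L$, then
$$
\omega_t(\tau)\le L\tau,\qquad D_t(z)\le L(z-Q_t)^2/2. \tag{3.2}
$$
In that case (3.1) balances a divergence against a squared approximation error, as the usual bounds for Gaussian regression do.

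**Theorem 3.2.** *Assume (2.1) with $|b_0|\le R$. Take $\Pi=N(0,R^2I_d/d)$ and $\varepsilon=\varepsilon_0\wedge\{K/(nv)\}^{1/2}$, with $K$ as specified below. The constant $C$ is universal.*

*(i) Suppose that $X_t\neq0$. For any $\tau>0$, take $K=d\log(3+nR/\tau)$ and $\tau_t=\tau|X_t|$. Then*
$$
\mathcal E_n\le C\left\{\sqrt{\frac{vK}{n}}+\frac Kn+\frac1n\sum_{t=1}^nE\,\omega_t(\tau|X_t|)\right\}.
$$

*(ii) Suppose that $|X_t|\le1$ and that every $F_t$ has a density bounded by $L$. Take $\tau_t=\varepsilon v/L$ and*
$$
K=d\log(3+H),\qquad H=\frac{nL^2R^2}{vd^2}. \tag{3.3}
$$
*Then $\mathcal E_n\le C\{\sqrt{vK/n}+K/n\}$.*

Part (i) has no moment or density assumption. To see what it gives, take $R=n^k$ and $\tau=n^{-k}$ for some $k\ge1$. If $F_t$ has a density bounded by a random variable $L_t$, the last term is at most $n^{-1}\max_tE(L_t|X_t|)^{1/k}$. A bounded moment of any positive order therefore gives
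$$
\mathcal E_n=O\Big(\sqrt{vd\log n/n}+d\log n/n\Big).
$$
This also covers extreme indices: the error is $o(u)$ whenever $nu/(d\log n)\to\infty$.

We turn to the functional model. Let $\Sigma=\sum_j\kappa_j\,\phi_j\otimes\phi_j$ be the covariance operator of $X$, with $\kappa_1\ge\kappa_2\ge\cdots\ge0$. For $C_1\ge1$, $\alpha>1$ and $\beta\ge\alpha/2$, let $\mathcal F=\mathcal F(C_1,\alpha,\beta)$ be the set of laws of $(X,Y)$ satisfying the following conditions.

- **(A1)** $E\|X\|^4\le C_1$.
- **(A2)** $\kappa_j\le C_1j^{-\alpha}$ for all $j$.
- **(A3)** Model (2.5) holds with $|a|\le C_1$ and $b=\sum_jb_j\phi_j$, where $|b_j|\le C_1\kappa_j^{\beta/\alpha}$.
- **(A4)** The conditional density of $Y$ given $X$ is bounded above by $C_1$.

When $\kappa_j\asymp j^{-\alpha}$, condition (A3) says that $|b_j|\le Cj^{-\beta}$. Apart from the bound on the intercept, $\mathcal F$ contains the class of Kato (2012) once $C_1$ is enlarged. We have dropped the lower bound on the density, its differentiability, the eigenvalue spacings and the kurtosis condition on the scores. The requirement $\beta>\alpha/2+1$ is relaxed to $\beta\ge\alpha/2$. Put
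$$
r_n=n^{-(\alpha+2\beta-1)/\{2(\alpha+2\beta)\}} .
$$

**Theorem 3.3.** *Let $\theta\ge1/2$ satisfy $\beta/\alpha-1/\log n\le\theta\le\beta/\alpha$, and let $\varepsilon_0r_n/2\le\varepsilon\le\varepsilon_0r_n$. Then*
$$
\sup_{P\in\mathcal F}\ \frac1n\sum_{t=1}^nE\Delta(\hat f_{t,\theta,\varepsilon})\le Cr_n,
$$
*where $C$ depends only on $(C_1,\alpha,\beta)$.*

Independence is needed there because the basis is estimated. With a fixed orthonormal basis $\{e_j\}$ it can be dropped. For curves $X_t$, write $x_{t1}=1$ and $x_{t,j+1}=\langle X_t,e_j\rangle$.

**Corollary 3.1.** *Let $\alpha>1$, $\beta>1/2$ and $p=\alpha+2\beta$. Suppose that every $F_t$ has a density bounded by $C_1$, and that*
$$
Q_t=\sum_jb_jx_{tj},\qquad \sum_jj^{2\beta-1}b_j^2\le C_1,\qquad Ex_{tj}^2\le C_1j^{-\alpha}.
$$
*Run the procedure on the first $d=\lceil n^{1/(p-2)}\rceil$ coordinates, with $\varepsilon=\tau_t=\varepsilon_0r_n$ and independent priors $N(0,j^{1-2\beta}/\lceil n^{1/p}\rceil)$. Then $\mathcal E_n\le Cr_n$, where $C$ depends only on $(C_1,\alpha,\beta)$.*

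These rates are optimal even without a constraint on computation. In the next result, the infima are over all forecasts or estimators, linear or not.

**Proposition 3.1.**

*(i) Let $H$ and $K$ be as in (3.3), with $H\ge1$ and $K\le nv$. Over the sequences allowed in Theorem 3.2(ii),*
$$
\inf\sup\mathcal E_n\ge c\sqrt{vK/n},
$$
*where $c$ is universal.*

*(ii) Suppose that $d\le n$ and $d^2\le nL^2R^2$. Over the i.i.d. sequences allowed in Theorem 3.2(ii), $\inf\sup E\Delta(\hat f)\ge c\sqrt{d/n}$, where $c$ depends only on $u$.*

*(iii) If $C_1$ is large enough, then $\inf\sup_{P\in\mathcal F}E\Delta(\hat f)\ge cr_n$, where $c$ depends only on $(u,\alpha,\beta)$. The same lower bound holds for $\mathcal E_n$ under the conditions of Corollary 3.1.*

In the range of part (i), $K/n\le\sqrt{vK/n}$. The minimax risk of sequential prediction is therefore of exact order $\sqrt{vK/n}$, and it is attained in polynomial time.

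**Remark 3.1.** For i.i.d. data the logarithm can be removed if computation is ignored. Let $\tilde b$ minimize
$$
\sup_{h\in\mathbb R^d}\Big|\frac1n\sum_{i=1}^n\{1(Y_i\le b'X_i)-u\}\operatorname{sgn}(h'X_i)\Big|.
$$
At $b=b_0$ every population moment vanishes. At $b=\tilde b$ and $h=\tilde b-b_0$, the population moment equals the coverage error of $\tilde b$. That error is thus at most twice a uniform deviation over a class with VC dimension $O(d)$, and its expectation is $O(\sqrt{d/n})$. Evaluating the criterion is a densest hemisphere problem, which is NP-hard [Johnson and Preparata (1978)]. Proposition 3.1(i) shows that no estimator can remove the logarithm for general sequences.

The standard estimator does not have these properties.

**Proposition 3.2.** *Let $u=1/2$. For all large $n$ and every $1\le L\le\sqrt n$, there is a law of $(\xi,Y)$ with the following properties. We have $|\xi|\le1$ and $\operatorname{Var}\xi\ge1/2$. Given $\xi$, the response is centered Gaussian with density at most $L$. Every median regression fit $\hat f$ of $Y$ on $(1,\xi)$ satisfies*
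$$
E\Delta(\hat f)\ge cL^{1/2}n^{-1/4}.
$$
*For $L=1$, the curve $X(\cdot)\equiv\xi$ gives a member of $\mathcal F$, and the bound applies to quantile regression on the principal scores with any positive cutoff.*

For the same laws, Theorem 3.2 gives the rate $\sqrt{\log n/n}$. In the functional model, $r_n=o(n^{-1/4})$ for every admissible $(\alpha,\beta)$.

## 4. Empirical choice of the tuning parameters

Validation by the check loss would bring back the defect described after (2.2). We use a sign criterion modeled on the minimum distance method of Yatracos (1985); see also Devroye and Lugosi (2001). Given functions $f_1,\dots,f_J$ and $n$ fresh i.i.d. observations, put
$$
T_{jk}=\frac1n\sum_{i=1}^n\{1(Y_i\le f_j(X_i))-u\}\operatorname{sgn}\{f_j(X_i)-f_k(X_i)\},
$$
and let $\hat\jmath$ minimize $\max_k|T_{jk}|$.

**Lemma 4.1.** $E\Delta(f_{\hat\jmath})\le3\min_j\Delta(f_j)+2\sqrt{2\log(2J^2)/n}$.

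*Proof.* Let $\delta=\max_{j,k}|T_{jk}-ET_{jk}|$. Hoeffding's inequality gives $E\delta\le\sqrt{2\log(2J^2)/n}$. We have $|ET_{jk}|\le\Delta(f_j)$. Since $F(\cdot\mid x)$ is nondecreasing,
$$
ET_{jk}+ET_{kj}=\int|F(f_j(x)\mid x)-F(f_k(x)\mid x)|\,dP_X(x).
$$
Fix $k$. On the event $\{\hat\jmath=j\}$,
$$
|ET_{jk}|\le\max_l|T_{kl}|+\delta\le\Delta(f_k)+2\delta .
$$
Hence $\Delta(f_j)\le\Delta(f_k)+ET_{jk}+ET_{kj}\le3\Delta(f_k)+2\delta$. ∎

In the functional model, apply this rule on the third block to all $\hat f_{t,\theta,\varepsilon}$ with $t\le n$ and
$$
\theta\in\{\tfrac12+k/\log n:\ 0\le k\le(\log n)^2\},\qquad \varepsilon\in\{\varepsilon_02^{-k}:\ 0\le k\le\log_2n\}.
$$
Call the result $\hat Q$. It is an affine functional, it is computed in polynomial time, and it uses none of $C_1,\alpha,\beta$.

**Theorem 4.1.** *For every $C_1\ge1$, $\alpha>1$ and $\beta\ge\alpha/2$,*
$$
\sup_{P\in\mathcal F(C_1,\alpha,\beta)}E\Delta(\hat Q)\le Cr_n,
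$$
*where $C$ depends only on $(C_1,\alpha,\beta)$.*

*Proof.* Since $\Delta\le1$, we may assume that $n$ is large. The grid then contains a pair $(\theta,\varepsilon)$ satisfying the conditions of Theorem 3.3. The smallest error among the candidates is at most the average error over $t$ for that pair. Apply Lemma 4.1 conditionally on the candidates, with $J\le Cn(\log n)^3$, and note that $\sqrt{\log n/n}\le Cr_n$. ∎

The constant does not depend on $u$. If (A3) holds at each of several indices, then (2.6) gives noncrossing estimates whose average error is at most $Cr_n$. In the regular case we also recover the squared error rate of Kato (2012) at a fixed index, now with data-driven tuning, under a kurtosis condition stronger than his.

**Corollary 4.1.** *In addition to (A1)–(A4), suppose that $|F(Q(X)+y\mid X)-u|\ge c(|y|\wedge1)$ for all $y$. Suppose also that $Eg(X)^4\le C\{Eg(X)^2\}^2$ for every continuous affine functional $g$. Then*
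$$
\int(\hat Q-Q)^2\,dP_X=O_P\big(n^{-(\alpha+2\beta-1)/(\alpha+2\beta)}\big).
$$

*Proof.* Let $\sigma^2$ be the left side. The difference $\hat Q-Q$ is affine, so the Paley–Zygmund inequality gives $P_X(|\hat Q-Q|\ge\sigma/2)\ge c$. Hence $\Delta(\hat Q)\ge c(\sigma\wedge1)$, and Theorem 4.1 applies. ∎

## 5. Proof of Theorem 3.1

We use two facts about log-concave laws. Their linear images are log-concave [Prékopa (1973)]. If a real random variable $T$ is log-concave with mean $m$ and standard deviation $s>0$, then its density is at most $1/s$ and
$$
P(|T-m|>xs)\le e^{1-x},\qquad x>0 \tag{5.1}
$$
[Lovász and Vempala (2007), Lemmas 5.5 and 5.7].

The density bound gives $E|T-m|\ge s/4$, and so $E(T-m)_+=E(m-T)_+\ge s/8$. With $z_\pm=m\pm s/16$, it follows that
$$
E(T-z_+)_+\ge s/16,\qquad E(z_--T)_+\ge s/16. \tag{5.2}
$$
By (5.1), $|T-m|/s$ is stochastically smaller than one plus a standard exponential variable. Consequently, for $w\ge0$ with $ws\le1/2$,
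$$
E\big[(T-m)^2e^{w|T-m|}\big]\le s^2e^{1/2}\int_0^\infty(1+x)^2e^{-x/2}\,dx\le44s^2. \tag{5.3}
$$
Inequalities (5.2) and (5.3) also hold when $s=0$.

### 5.1. Reduction to exact sampling

The measure $\pi_t$ is log-concave. Let $m_t$ and $s_t$ be the mean and standard deviation of $b'X_t$ under $\pi_t$, with $X_t$ held fixed. Suppose that the draws at time $t$ are exact. By (5.1), the fourth central moment of $b'X_t$ is at most $Cs_t^4$. Chebyshev's inequality shows that, with conditional probability at least $1-C/N$,
$$
|\hat Q_t-m_t|\le s_t/16,\qquad s_t/2\le\hat s_t\le2s_t. \tag{5.4}
$$

Define a reference run that uses exact draws and replaces $(\hat Q_t,\hat s_t)$ by $(m_t,s_t)$ whenever (5.4) fails. The actual run can be coupled with it so that they differ with probability at most $Cn/N+nN\cdot n^{-4}\le C/n$. The loss is bounded by one, so it suffices to study the reference run. In that run (5.4) always holds, and therefore
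$$
\frac{\varepsilon}{4s_t+\tau_t}\le w_t\le\frac{\varepsilon}{s_t+\tau_t},\qquad |F_t(\hat Q_t)-u|\le A_t:=\max_{|z-m_t|\le s_t/16}|F_t(z)-u| . \tag{5.5}
$$

### 5.2. A one-step inequality

**Lemma 5.1.** *Let $T$ be log-concave, possibly degenerate, with mean $m$ and standard deviation $s$. Let $F$ be a continuous distribution function with $F(q)=u$. For $\tau>0$, put*
$$
A=\max_{|z-m|\le s/16}|F(z)-u|,\qquad \omega=\sup_y\{F(y+\tau)-F(y)\}.
$$
*Suppose that $0<\varepsilon\le\varepsilon_0$ and $\varepsilon/(4s+\tau)\le w\le\varepsilon/(s+\tau)$. Define $M(y)=-\log Ee^{-w\rho_u(y-T)}$. Then*
$$
\int\{M(y)-w\rho_u(y-q)\}\,dF(y)\ \ge\ \frac{\varepsilon}{160}(A-2\omega)-44\varepsilon^2v. \tag{5.6}
$$

*Proof.* Write $\delta(z)=F(z)-u$ and $D(z)=\int_q^z\delta$. Let $[z]$ be the point of $[z_-,z_+]$ nearest to $z$. There are three steps.

*Step 1: A lower bound for $M$.* The function $\psi_y(z)=1(y\le z)-u$ is nondecreasing, and it is the almost everywhere derivative of $z\mapsto\rho_u(y-z)$. Hence
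$$
\rho_u(y-T)-\rho_u(y-m)\ \ge\ Z_y:=\int_m^T\psi_y([z])\,dz .
$$
Moreover, $|Z_y|\le G_y|T-m|$, where $G_y=|\psi_y(z_-)|\vee|\psi_y(z_+)|\le1$. We use $e^{-x}\le1-x+x^2e^{|x|}/2$, the bound (5.3) and $\log x\le x-1$. They give
$$
M(y)\ge w\rho_u(y-m)+wEZ_y-22w^2s^2G_y^2 .
$$
Now $\int\psi_y(z)\,dF(y)=\delta(z)$ and $\int\psi_y(z)^2\,dF(y)=v+(1-2u)\delta(z)$. In particular, $\int G_y^2\,dF(y)\le2(v+A)$. The left side of (5.6) is therefore at least
$$
w\Gamma-44w^2s^2(v+A),\qquad \Gamma:=D(m)+E\int_m^T\delta([z])\,dz. \tag{5.7}
$$

*Step 2: $\Gamma\ge D(m)\vee(sA/16)$.* Since $E(T-m)=0$, we may subtract $\delta(m)$ from the integrand in (5.7). Monotonicity of $\delta$ and (5.2) then give
$$
\begin{aligned}
\Gamma-D(m)&\ge\{\delta(z_+)-\delta(m)\}E(T-z_+)_++\{\delta(m)-\delta(z_-)\}E(z_--T)_+\\
&\ge\frac s{16}\{\delta(z_+)-\delta(z_-)\}.
\end{aligned}
$$
Let $A_0$ be the minimum of $|\delta|$ on $[z_-,z_+]$. If $A_0>0$, then $q$ lies outside this interval, and the path from $q$ to $m$ covers half of it. Thus $D(m)\ge sA_0/16$, which is also true when $A_0=0$. The claim follows because $A\le A_0+\delta(z_+)-\delta(z_-)$.

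*Step 3: Conclusion.* We have $ws\le\varepsilon$. By Step 2,
$$
44w^2s^2A\le704\,\varepsilon w\Gamma\le w\Gamma/2 .
$$
So (5.7) is at least $w\Gamma/2-44\varepsilon^2v$. It remains to bound $w\Gamma/2$.

If $s\ge\tau$, then $w\ge\varepsilon/(5s)$, and $w\Gamma/2\ge\varepsilon A/160$.

If $s<\tau$, then $w\ge\varepsilon/(5\tau)$. On $[m-\tau,m+\tau]$, the function $\delta$ differs from $\delta(m)$ by at most $\omega$. This gives both $A\le|\delta(m)|+\omega$ and $D(m)\ge\tau(|\delta(m)|-\omega)_+$. Hence $w\Gamma/2\ge\varepsilon(A-2\omega)_+/10$. In both cases (5.6) follows. ∎

### 5.3. Completion of the proof

We may assume that the right side of (3.1) is finite. Put $\mathcal K_t=\mathrm{KL}(\nu,\pi_t)\ge0$ and
$$
M_t=-\log\int e^{-w_t\rho_u(Y_t-b'X_t)}\,\pi_t(db).
$$
By (2.3),
$$
\mathcal K_{t+1}=\mathcal K_t+w_t\int\{\rho_u(Y_t-b'X_t)-\rho_u(Y_t-Q_t)\}\,\nu(db)-\{M_t-w_t\rho_u(Y_t-Q_t)\}.
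$$

Let $\mathcal H_t$ be generated by $\mathcal G_t$ and the random numbers used up to time $t$. Both $\pi_t$ and $w_t$ are $\mathcal H_t$-measurable, and the conditional distribution function of $Y_t$ given $\mathcal H_t$ is $F_t$. Apply (2.2), (5.5) and Lemma 5.1, and use $w_t\le\varepsilon/\tau_t$. We obtain
$$
E[\mathcal K_{t+1}\mid\mathcal H_t]+\frac{\varepsilon}{160}A_t\le\mathcal K_t+\frac{\varepsilon}{\tau_t}\int D_t(b'X_t)\,\nu(db)+\frac{\varepsilon}{80}\omega_t(\tau_t)+44\varepsilon^2v .
$$
All terms are nonnegative, and induction shows that each $E\mathcal K_t$ is finite. Take expectations, sum over $t$, and discard $E\mathcal K_{n+1}$. Since $\mathcal K_1=\mathrm{KL}(\nu,\Pi)$, division by $n\varepsilon/160$ and (5.5) give (3.1). ∎

## Appendix A. Proofs of the upper bounds

### A.1. Proof of Theorem 3.2

Put $\sigma^2=R^2/d$ and take $\nu=N(b_0,r^2I_d)$ with $r\le\sigma$. Then
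$$
\mathrm{KL}(\nu,\Pi)\le\frac d2\{1+\log(\sigma^2/r^2)\}.
$$

For (i), take $r=\sigma\wedge(\tau/n)$. The divergence is at most $2K$, and
$$
\tau_t^{-1}\int D_t(b'X_t)\,\nu(db)\le r/\tau\le1/n .
$$

For (ii), take $r^2=\sigma^2\wedge\{vd/(nL^2)\}$. The divergence is at most $K$. By (3.2), $\omega_t(\tau_t)\le\varepsilon v$ and
$$
\tau_t^{-1}\int D_t(b'X_t)\,\nu(db)\le\frac{L^2r^2}{2\varepsilon v}\le\frac{d}{2n\varepsilon}.
$$

In both cases the claim follows from (3.1), because $\varepsilon v+K/(n\varepsilon)\le2\sqrt{vK/n}+K/(n\varepsilon_0)$. ∎

### A.2. Proof of Theorem 3.3

Put $\mu=EX$, $p=\alpha(1+2\theta)>2$ and $k=\lceil n^{1/p}\rceil$. The condition on $\theta$ gives $k\le Cnr_n^2$. We work in the closed span of the $\phi_j$, which contains $X-\mu$ almost surely and hence the range of $\hat\Sigma$.

*Step 1: The estimated covariance.* By (A1), $E\|\hat\Sigma-\Sigma\|_{HS}^2\le C/n$. The event $\Omega=\{\|\hat\Sigma-\Sigma\|_{HS}\le1\}$ thus has probability at least $1-C/n$. On $\Omega$, the eigenvalues of both operators are at most $C_1+1$.

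For $0\le x,y\le C_1+1$ and $\theta\ge1/2$,
$$
x^{1/2}|x^\theta-y^\theta|\le(\theta\vee1)(x\vee y)^{\theta-1/2}|x-y|\le C|x-y| .
$$
Let $(\hat\kappa_l,\hat\phi_l)$ be a complete eigensystem of $\hat\Sigma$, and put $B=\Sigma^{1/2}(\hat\Sigma^\theta-\Sigma^\theta)$. On $\Omega$,
$$
\begin{aligned}
\|B\|_{HS}^2&=\sum_{j,l}\kappa_j(\hat\kappa_l^\theta-\kappa_j^\theta)^2\langle\phi_j,\hat\phi_l\rangle^2\\
&\le C\sum_{j,l}(\hat\kappa_l-\kappa_j)^2\langle\phi_j,\hat\phi_l\rangle^2=C\|\hat\Sigma-\Sigma\|_{HS}^2 .
\end{aligned} \tag{A.1}
$$
On the same event, $\|\hat\Sigma^\theta\|_{HS}^2\le C\operatorname{tr}\hat\Sigma$. Also $E\operatorname{tr}\hat\Sigma\le C$.

*Step 2: The comparison measure.* Condition on the first block and suppose that $\Omega$ holds. By (A3), $b_j=c_j\kappa_j^\theta$ with $|c_j|\le C$. Let the variables $Z_j$ be independent, with
$$
Z_j\sim N\big(c_j,(j/k)^p\big)\quad(j\le k),\qquad Z_j\sim N(0,1)\quad(j>k),
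$$
and write $Z=\sum_jZ_j\phi_j$ formally. For every Hilbert–Schmidt operator $S$,
$$
E_Z\|SZ\|^2\le Ck\|S\|_{HS}^2. \tag{A.2}
$$
Put $\tilde b=\hat\Sigma^\theta Z$. Given $Z$, draw $\tilde a$ from $N(a-\langle\tilde b,\mu\rangle,1/n)$. Let $\nu$ be the law of $(\tilde a,\tilde b)$.

The divergence of the law of $Z$ from white noise is at most
$$
\frac12\sum_{j\le k}\{c_j^2+p\log(k/j)\}\le Ck .
$$
The conditional divergence of $\tilde a$ from $N(0,1)$ is at most $C(1+\|\tilde b\|^2+\log n)$. The chain rule, data processing and (A.2) give
$$
E[1_\Omega\,\mathrm{KL}(\nu,\Pi_\theta)]\le C(k+\log n)\le Cnr_n^2. \tag{A.3}
$$

*Step 3: The approximation error.* Averaging over $\nu$ and a new $X$, the mean of $\{\tilde a+\langle\tilde b,X\rangle-Q(X)\}^2$ equals $n^{-1}+E_Z\|\Sigma^{1/2}(\tilde b-b)\|^2$. We have
$$
\Sigma^{1/2}(\tilde b-b)=BZ+\sum_j\kappa_j^{1/2+\theta}(Z_j-c_j)\phi_j .
$$
The sum has mean squared norm at most
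$$
C\sum_{j\le k}j^{-p}(j/k)^p+C\sum_{j>k}j^{-p}\le Ck^{1-p}\le Ck/n .
$$
By (A.1) and (A.2), $E[1_\Omega E_Z\|BZ\|^2]\le Ck/n$ as well.

Apply Theorem 3.1 conditionally on the first block, with (3.2) and $\tau_t=\varepsilon$. Bound the loss by one outside $\Omega$. By (A.3) and Step 3, the risk is at most $C(\varepsilon+r_n^2/\varepsilon+1/n)\le Cr_n$. ∎

### A.3. Proof of Corollary 3.1

Put $k=\lceil n^{1/p}\rceil$, $\sigma_j^2=j^{1-2\beta}/k$ and $a_j=1\wedge(j/k)^{p-1}$. Let $\nu$ be the product of the laws $N(b_j,a_j\sigma_j^2)$, $j\le d$. Then
$$
2\,\mathrm{KL}(\nu,\Pi)\le k\sum_jj^{2\beta-1}b_j^2+(p-1)\sum_{j\le k}\log(k/j)\le Ck .
$$
The mean squared approximation error at time $t$ is
$$
\sum_{j\le d}a_j\sigma_j^2Ex_{tj}^2+E\Big(\sum_{j>d}b_jx_{tj}\Big)^2\le Ck^{1-p}+C\sum_{j>d}j^{1-p}\le Ck/n .
$$
Here we used the Cauchy–Schwarz inequality for the second term, and $p>2$. Since $k/n\le Cr_n^2$, the result follows from (3.1) and (3.2). ∎

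## Appendix B. Proofs of the lower bounds

### B.1. Proof of Proposition 3.1(i)

We make the forecaster perform a noisy binary search in each coordinate. Dividing time into blocks along a tree is the device of Ben-David, Pál and Shalev-Shwartz (2009). Put
$$
B=1\vee\lfloor\log H/\log18\rfloor,\qquad \eta=\tfrac15\sqrt{vdB/n},\qquad h=R/\sqrt d .
$$
Then $cK\le dB\le K\le nv$, and so $\eta\le v/5$. Also $B9^B\le18^B\le18H$, which implies
$$
\eta\,3^B/h\le L. \tag{B.1}
$$

For each coordinate $j$, start from the interval $[0,h]$. Replace it $B$ times by its left or its right third, according to independent fair bits. Let $b_{0j}$ be the midpoint of the last interval, so that $|b_0|\le R$.

Form $dB$ consecutive blocks of $\ell=\lfloor n/(dB)\rfloor$ times, indexed by $(j,i)$ in lexicographic order. Together they cover at least $n/2$ times. Any remaining times repeat the law of the last block.

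In block $(j,i)$, let $X_t$ be the $j$th unit vector. Let $I$ be the middle third of the interval that is about to be divided for the $i$th time. Given the bits, the responses are independent. Each is a mixture of the uniform laws on $[-1/L,0]$, $I$ and $[h,h+1/L]$, with weights
$$
(u,\ \eta,\ 1-u-\eta)\quad\text{if the bit is left},\qquad (u-\eta,\ \eta,\ 1-u)\quad\text{if the bit is right}.
$$
Call the two distribution functions $F_-$ and $F_+$. The first equals $u$ between $0$ and $I$, and the second equals $u$ between $I$ and $h$. Hence (2.1) holds. By (B.1), the densities are at most $L$.

We have $F_--F_+=\eta$ on $[0,h]$. We also have $F_+\le u-\eta$ to the left of $0$ and $F_-\ge u+\eta$ to the right of $h$. Consequently,
$$
|F_-(z)-u|+|F_+(z)-u|\ge\eta\qquad\text{for every }z .
$$

The divergence of $F_+$ from $F_-$ is at most $\eta^2/u+\eta^2/(1-u-\eta)\le2\eta^2/v$. By Pinsker's inequality, the two laws of a whole block are within total variation distance $(\ell\eta^2/v)^{1/2}\le1/5$. Given the earlier bits, the observations from earlier blocks are independent of the current bit. At every time in the block, the expected error is therefore at least $(\eta/2)(1-1/5)$. The average of $\mathcal E_n$ over the bits is at least $\eta/5\ge c\sqrt{vK/n}$. ∎

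### B.2. Proof of Proposition 3.1(ii) and (iii)

Let $\zeta_1,\zeta_2,\dots$ be independent Rademacher variables. Let $e$ be an independent normal variable with unit variance and $u$-quantile zero. For $k\le n$ and $\gamma\in\{0,1\}^k$, consider
$$
Y=g_\gamma+e,\qquad g_\gamma=c_0n^{-1/2}\sum_{j\le k}\gamma_j\zeta_j, \tag{B.2}
$$
where $c_0\le1$ is a small constant. Write $\Delta_\gamma$ for the corresponding loss.

Any number is at distance at least $|g_\gamma-g_{\gamma'}|/2$ from one of $g_\gamma$ and $g_{\gamma'}$. Thus, for every $f$,
$$
\Delta_\gamma(f)+\Delta_{\gamma'}(f)\ge cE\big[1\wedge|g_\gamma-g_{\gamma'}|\big].
$$
If $\gamma$ and $\gamma'$ differ in at least $k/8$ places, the Paley–Zygmund inequality bounds the right side below by $cc_0\sqrt{k/n}$. The divergence between the laws of $3n$ observations is at most $3c_0^2k/2$.

For $k\ge8$, the Varshamov–Gilbert lemma provides more than $2^{k/8}$ vectors with this separation. Fano's method then gives
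$$
\inf_{\hat f}\max_\gamma E\Delta_\gamma(\hat f)\ge c\sqrt{k/n}
$$
when $c_0$ is small enough [Tsybakov (2009), Lemma 2.9 and Theorem 2.5]. For $k<8$, two hypotheses give the same bound.

For (ii), take $k=d$ and $X=(\zeta_1,\dots,\zeta_d)'/\sqrt d$, and divide $Y$ by $L$. The coefficient vector has norm at most $c_0d/(L\sqrt n)\le R$.

For (iii), take $k=\lfloor n^{1/(\alpha+2\beta)}\rfloor$ and $X=\sum_jj^{-\alpha/2}\zeta_je_j$. The slope in (B.2) has coefficients $c_0n^{-1/2}j^{\alpha/2}\gamma_j1(j\le k)$, which are at most $j^{-\beta}$. Hence (A1)–(A4) hold for large $C_1$. The conditions of Corollary 3.1 also hold, since $n^{-1}\sum_{j\le k}j^{\alpha+2\beta-1}\le1$. Finally, $\sqrt{k/n}\ge cr_n$. The bound for $\mathcal E_n$ follows by choosing a forecast time at random. ∎

### B.3. Proof of Proposition 3.2

Put $\eta=c_0L^{-1/2}n^{-1/4}$ for a small constant $c_0<1$, so that $L\eta\le1$. Let $\xi$ be uniform on $\{-1,-\eta,\eta,1\}$. Given $\xi$, let $Y$ be centered Gaussian, with standard deviation $n$ if $|\xi|=1$ and $1/L$ otherwise.

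Consider the box $\mathcal B=\{(a,b):|a|\le\eta,\ |b|\le1\}$. Outside $\mathcal B$, one of $|a+b\eta|$ and $|a-b\eta|$ exceeds $\eta$. The function $a+b\xi$ then has coverage error at least $cL\eta$. It suffices to show that, with probability bounded away from zero, no minimizer of the check loss lies in $\mathcal B$.

Suppose that $(a,b)\in\mathcal B$ is a minimizer. Then $\sum_i\xi_is_i=0$ for some $s_i\in[-1,1]$, with $s_i=\operatorname{sgn}(Y_i-a-b\xi_i)$ whenever the residual is nonzero. Since $|a+b\xi_i|\le2|\xi_i|$, it follows that $|S|\le2W$, where
$$
S=\sum_i\xi_i\operatorname{sgn}Y_i,\qquad W=\sum_i|\xi_i|\,1(|Y_i|\le2|\xi_i|).
$$
We have $ES^2\ge n/2$ and $ES^4\le3n^2$. The Paley–Zygmund inequality gives $P(|S|\ge\sqrt n/2)\ge1/48$. On the other hand,
$$
EW\le1+nL\eta^2=1+c_0^2\sqrt n .
$$
For small $c_0$ and large $n$, Markov's inequality gives $P(2W\ge\sqrt n/2)\le1/96$. Thus $|S|>2W$ with probability at least $1/96$, which proves the first assertion.

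If $X(\cdot)\equiv\xi$, the first empirical principal score is $\pm(\xi_i-\bar\xi)$ and all other scores vanish, except on the exponentially unlikely event that all $\xi_i$ are equal. Every positive cutoff then gives a median regression fit on $(1,\xi)$. For $L=1$, conditions (A1)–(A4) hold with $a=0$ and $b=0$. ∎
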